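\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{T1}{Theorem~\ref{generation}}
\newtheorem*{T2}{Theorem~\ref{presentation}}
\newtheorem*{T3}{Theorem~\ref{three}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathrm{FI}_{k,o}}

\newcommand{\textgen}{Let $k\ge3$. Then $H_i(F_\bullet(\Gamma_k))$ is a finitely
generated $\FI$-module for every $i$. For $i=1$ its generation degree is exactly
$4$ if $k=3$, exactly $3$ if $k=4$, and exactly $2$ if $k\ge5$. For $i\ne1$ it is
generated in degree $0$.}
\newcommand{\textpres}{Let $k\ge4$. Then $H_1(F_\bullet(\Gamma_k))$ is a finitely
presented $\FI$-module. It is presented in degree at most $6$, $5$ and $4$ for
$k=4$, $5$ and $6$ respectively, and in degree exactly $3$ for $k\ge7$.}
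\newcommand{\textthree}{The $\mathrm{FI}_{3,o}$-module $H_1(F_\bullet(\Gamma_3))$
has no finite presentation.}

\title{A short proof of representation stability for the ordered configuration
space of a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wawrykow's theorems on the ordered
configuration spaces of the star graph with $k\ge3$ leaves. Under the addition of
particles at the leaves, the first homology is generated by classes on at most $4$
particles for $k=3$, at most $3$ for $k=4$, and at most $2$ for $k\ge5$. These
numbers are optimal, and the homology is finitely presented exactly when $k\ge4$.
We cover configuration space by open sets indexed by the squares of a chessboard
and attach them one at a time, in an order for which the Mayer--Vietoris sequence
of two open sets is all that is needed.
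\end{abstract}

\section{Introduction}

Configuration spaces of graphs describe collision-free motion on a network of
tracks, and their topology has been studied intensively since the work of Abrams
and of Ghrist \cite{Gh}. For a space $X$ and a finite set $S$ of \emph{particles},
the \emph{ordered configuration space} is
\[
F_S(X):=\{x\in X^S \mid x_a\ne x_b \text{ whenever } a\ne b\}.
\]
We consider the \emph{star graph} $\Gamma_k$, made of $k\ge3$ copies of $[0,1]$
glued at $0$. The copies are its \emph{edges}, the point $0$ is its \emph{center},
and the $k$ copies of $1$ are its \emph{leaves}. Homology has integer coefficients.

\subsection{Adding Particles at the Leaves}

Church--Ellenberg--Farb \cite{CEF} showed that the homology of the ordered
configuration spaces of an open manifold of dimension at least $2$ is finitely
generated under the addition of particles. An--Drummond-Cole--Knudsen \cite{ADK}
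obtained a counterpart for unordered configurations in a graph. For ordered
configurations in $\Gamma_k$, Wawrykow \cite{W} encoded the addition of particles
at the leaves in a category $\FI$ and proved the following three theorems.

\begin{thm}\label{generation}\textgen\end{thm}

With a fourth edge, the relations are also bounded.

\begin{thm}\label{presentation}\textpres\end{thm}

With three edges they are not.

\begin{thm}\label{three}\textthree\end{thm}

The proof in \cite{W} passes to a cube complex, covers it according to which
particle is outermost on which edge, and applies the Mayer--Vietoris spectral
sequence. The first homology of the nerve is handled by fifteen pictured
homotopies, and its second homology by a further cover and a second spectral
sequence. The lower bounds also use Ghrist's formula for the Betti numbers.

We keep the cover and attach its members one at a time. They are indexed by the
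squares of the board $S\times[k]$, where $[k]=\{1,\dots,k\}$. In a suitable order,
each one meets the union of its predecessors in a union of the same kind, indexed
by a cone or a smaller board. This single observation, Lemma~\ref{order}, gives
connectedness, then generators, then relations. The three theorems are proved with
no cell model, spectral sequence or Betti number formula.

Several ideas come from earlier work. The cover, and the use of an Euler
characteristic to detect the last generators for $k=3$, are from \cite{W}. The
nerve of the cover is a chessboard complex, and the inequalities in
Definition~\ref{good} are those of the connectivity theorem of
Bj\"orner--Lov\'asz--Vre\'cica--\v{Z}ivaljevi\'c \cite{BLVZ}, which we do not use.
Deleting squares and splitting a board at a corner are standard techniques for
these complexes; see \cite{Z} and \cite[Section~2.2]{SW}. Our contribution is to
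carry out such a splitting directly on configuration space.

\subsection{Structure of the Paper}

Section~\ref{algebra} restates generation and presentation as conditions on one
set $S$ at a time, and Section~\ref{cover} describes the cover. We prove
Theorem~\ref{generation} in Section~\ref{stability}, and
Theorems~\ref{presentation} and~\ref{three} in Section~\ref{relations}.
Section~\ref{appendix} is an appendix, not needed for these theorems, showing that
the bounds for $k=4,5,6$ in Theorem~\ref{presentation} are also optimal.

\section{$\FI$-Modules}\label{algebra}

We begin with the category of \cite{W}, recording its ordered color classes as
words.

\begin{defn}
An \emph{arrangement} of a finite set is a $k$-tuple $w=(w_1,\dots,w_k)$ of
possibly empty words in which each element of the set appears exactly once. The
objects of $\FI$ are finite sets. A morphism $T\to S$ is an injection $f$ together
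with an arrangement of $S\setminus f(T)$. To compose two morphisms, relabel the
words of the first by the second injection and append the words of the second. An
\emph{$\FI$-module} is a functor $S\mapsto V_S$ from $\FI$ to abelian groups. We
say that $V_S$ lies in \emph{degree} $|S|$.
\end{defn}

Let $W$ be a functor on finite sets and bijections. The \emph{free module} on $W$
is
\[
M(W)_S=\bigoplus_{(T,w)}W_T,
\]
where $T\subseteq S$ and $w$ is an arrangement of $S\setminus T$. Morphisms act by
relabeling and appending. A module is \emph{generated in degree at most $d$} if it
is a quotient of some $M(W)$ with $W$ zero in degrees above $d$. It is
\emph{presented in degree at most $d$} if it is the cokernel of a map between two
such free modules. It is \emph{finitely} generated or presented if, for some $d$,
this can be done with all the groups $W_T$ finitely generated.

Call $s=(a,j)\in S\times[k]$ a \emph{square} and put $S-s=S\setminus\{a\}$. Let
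$\iota_s\colon S-s\to S$ be the inclusion with $w_j=a$ and all other words empty.
Two squares are \emph{compatible} if they differ in both coordinates, and in that
case $\iota_s\iota_t=\iota_t\iota_s$. For a module $V$, consider
\[
\phi_S=\sum_s\iota_s\colon\ \bigoplus_{s\in S\times[k]}V_{S-s}\longrightarrow V_S.
\]
Compatible squares $s,t$ and an element $y\in V_{S-s-t}$ give an element of
$\ker\phi_S$, with $\iota_ty$ in coordinate $s$ and $-\iota_sy$ in coordinate $t$.
We call it an \emph{elementary relation}.

The next lemma is a form of central stability \cite{P,GL}; compare the Koszul
complex in \cite[Section~2]{HKW}.

\begin{lem}\label{criterion}
Let $V$ be an $\FI$-module with every $V_S$ finitely generated.
\begin{enumerate}
\item[(a)] $V$ is generated in degree at most $d$ if and only if $\phi_S$ is onto
for all $|S|>d$. In that case $V$ is finitely generated.
\item[(b)] $V$ is presented in degree at most $d$ if and only if, for all $|S|>d$,
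the map $\phi_S$ is onto and its kernel is generated by elementary relations. In
that case $V$ is finitely presented.
\end{enumerate}
\end{lem}

\begin{proof}
Every noninvertible morphism into $S$ factors through some $\iota_s$, so (a)
follows by induction on $|S|$.

For (b), let $L(V)_S$ be the quotient of $\bigoplus_sV_{S-s}$ by the elementary
relations. It is right exact in $V$, and the condition says that
$L(V)_S\to V_S$ is an isomorphism. This holds for $M(W)$ when $W_S=0$. Indeed, over
the summand $(T,w)$ of $M(W)_S$ lies one copy of $W_T$ for each nonempty word of
$w$, obtained by deleting its last letter, and the elementary relations identify
these copies. By right exactness, the condition holds for every module presented in
degree at most $d$.

Conversely, suppose that $V$ satisfies the condition. Let $V_{\le d}$ be its part
in degrees at most $d$, let $R$ be the kernel of $M(V_{\le d})\to V$, and let $V'$
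be the cokernel of $M(R_{\le d})\to M(V_{\le d})$. Then $V'$ is finitely presented
in degree at most $d$, and $V'\to V$ is an isomorphism in degrees at most $d$. For
$|S|>d$, induction gives $V'_S\cong L(V')_S\cong L(V)_S\cong V_S$, because $L(V)_S$
involves only smaller sets.
\end{proof}

\section{$F_S(\Gamma_k)$ and Its Cover}\label{cover}

In this section we interpret $\phi_S$ geometrically. Write $F_S=F_S(\Gamma_k)$. For
$s=(a,j)$, the \emph{insertion} $\iota_s\colon F_{S-s}\to F_S$ scales edge $j$ by
$4/5$ and puts particle $a$ at its leaf. A morphism $(f,w)$ acts by relabeling
along $f$ and then inserting the letters of each $w_j$, in order, on edge $j$.
Insertions on different edges commute, so this is a functor, and each
$H_i(F_\bullet)$ is an $\FI$-module.

The following facts are well known \cite{Gh}. We include a proof.

\begin{lem}\label{basic}
The space $F_S$ is path-connected, $H_1(F_S)$ is finitely generated, and
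$H_i(F_S)=0$ for $i\ge2$.
\end{lem}

\begin{proof}
Vacate the center and empty the first edge. Then bring the particles onto the first
edge in a prescribed order, each time moving the particles that block the desired
one to a third edge. The configurations on the first edge in a given order form a
convex set, so $F_S$ is path-connected.

Cover $F_S$ by the open set $P$ where the center is vacant and the open set $Q$
where one particle is strictly nearer to the center than all the others. Fixing the
ordered list of particles on each edge divides $P$ into finitely many convex
components. Fixing the nearest particle as well does the same for $P\cap Q$.
Sliding the nearest particle inward deformation retracts $Q$ onto the
configurations with occupied center, whose components are also convex. By
Mayer--Vietoris, $H_i(F_S)$ embeds in $H_{i-1}(P\cap Q)$ for all $i\ge1$.
\end{proof}

For $s=(a,j)$, let $U_s\subseteq F_S$ be the open set where $a$ lies on edge $j$,
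off the center, and is the outermost particle on that edge. These sets cover $F_S$
when $|S|\ge2$. Distinct incompatible squares give disjoint sets. A
\emph{placement} is a nonempty set $\rho$ of pairwise compatible squares, that is,
of non-attacking rooks. Write $S-\rho$ for the set of particles it does not use.

\begin{prop}\label{pieces}
For each placement $\rho$, the composite of the insertions $\iota_s$, $s\in\rho$,
is a homotopy equivalence $F_{S-\rho}\to\bigcap_{s\in\rho}U_s$.
\end{prop}

\begin{proof}
For each $(a,j)\in\rho$, record the position $r_j\in(0,1]$ of $a$, and divide the
positions of the other particles on edge $j$ by $r_j$. This identifies the
intersection with $(0,1]^\rho\times F_{S-\rho}(\Gamma')$, where $\Gamma'$ is
$\Gamma_k$ with the leaves of these edges deleted. The composite insertion is
constant in the first factor. In the second it is induced by the scaling
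$\Gamma_k\to\Gamma'$, which is inverse to the inclusion up to isotopy.
\end{proof}

For $V=H_1(F_\bullet)$, we may therefore identify $\phi_S$ with the map
\[
\bigoplus_sH_1(U_s)\longrightarrow H_1(F_S)
\]
induced by the inclusions. An elementary relation then consists of a class of
$H_1(U_s\cap U_t)$, counted positively in $U_s$ and negatively in $U_t$.

\section{Representation Stability for $H_i(F_\bullet(\Gamma_k))$}\label{stability}

We now prove the main theorem, which we first recall.

\begin{T1}\textgen\end{T1}

The proof rests on an ordering of the squares. An \emph{$r\times c$ board} is a set
of squares $I\times J$ with $|I|=r$ and $|J|=c$. A \emph{cone} is a set of squares
with one member, the \emph{apex}, that is compatible with all the others.

\begin{defn}\label{good}
For $p\ge0$, a set of squares is \emph{$p$-good} if it is a cone, or an $r\times c$
board with
\[
r,c\ge p+1\qquad\text{and}\qquad r+c\ge3p+2.
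\]
\end{defn}

\begin{lem}\label{order}
Let $A$ be $p$-good, with $p\ge1$. Then $A$ can be ordered so that, for every square
$s$ but the first, the set $A(s)$ of earlier squares compatible with $s$ is
$(p-1)$-good.
\end{lem}

\begin{proof}
If $A$ is a cone, put the apex first. Then each $A(s)$ is a cone.

If $A$ is a board, assume by symmetry that it has $r$ rows and $c\le r$ columns.
Then $r\ge p+2$, since $2r\ge3p+2>2p+2$. List the squares in four stages, in any
order within each stage:
\[
\begin{array}{|c|ccc|}
\hline
1&4&\cdots&4\\ \hline
3&2&\cdots&2\\
\vdots&\vdots&&\vdots\\
3&2&\cdots&2\\ \hline
\end{array}
\]
In stage $2$, the set $A(s)$ is a cone with apex the corner. In stage $3$ it is an
$(r-2)\times(c-1)$ board, and in stage $4$ it is an $(r-1)\times(c-1)$ board. These
boards have both sides at least $p$, with sum at least $3(p-1)+2$.
\end{proof}

To iterate, we name the properties of the cover that we use. A \emph{rook family}
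on a set $A$ of squares is a family $(X_s)_{s\in A}$ of open subsets of $F_S$ such
that
\begin{itemize}
\item distinct incompatible squares give disjoint sets, and
\item $\bigcap_{s\in\rho}X_s$ is nonempty and path-connected for every placement
$\rho\subseteq A$.
\end{itemize}
By Lemma~\ref{basic} and Proposition~\ref{pieces}, the sets $U_s$ form a rook family
on $S\times[k]$. Given a rook family and an order on $A$, put
$Y_s=\bigcup_{t<s}X_t$. Then
\begin{equation}\label{overlap}
Y_s\cap X_s=\bigcup_{t\in A(s)}(X_s\cap X_t),
\end{equation}
and the sets $X_s\cap X_t$ on the right form a rook family on $A(s)$.

\begin{prop}\label{onto}
Let $X$ be the union of a rook family $(X_s)$ on $A$.
\begin{enumerate}
\item[(a)] If $A$ is $1$-good, then $X$ is nonempty and path-connected.
\item[(b)] If $A$ is $2$-good, then $\bigoplus_sH_1(X_s)\to H_1(X)$ is onto.
\end{enumerate}
\end{prop}

\begin{proof}
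Order $A$ by Lemma~\ref{order}, and attach the sets one at a time.

(a) Each $A(s)$ is $0$-good, hence nonempty. So each path-connected set $X_s$ after
the first meets $Y_s$.

(b) Each $A(s)$ is $1$-good, so $Y_s\cap X_s$ is nonempty and path-connected by
\eqref{overlap} and (a). By Mayer--Vietoris,
$H_1(Y_s)\oplus H_1(X_s)\to H_1(Y_s\cup X_s)$ is onto. By induction, the first
homology of the union of each initial segment is generated by that of its members.
\end{proof}

This supplies the upper bounds. All of our lower bounds come from the following
count.

\begin{prop}\label{notonto}
Let $X$ be the union of a rook family $(X_s)$ on a board with sides $2$ and
$m\ge3$, or with sides $3$ and $4$. Then $\bigoplus_sH_1(X_s)\to H_1(X)$ is not
onto.
\end{prop}

\begin{proof}
Let $N$ be the simplicial complex of placements. It has dimension at most $2$, and
its Euler characteristic is $2m-m(m-1)\le0$ or $12-36+24=0$. Hence $H_1(N)\ne0$.

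A partition of unity subordinate to the family gives a map $g\colon X\to N$. It
sends $X_s$ into the closed star of $s$, which is contractible, so $g_*$ kills the
image of $H_1(X_s)$. It remains to see that $g_*$ is onto $H_1(N)$. Given a closed
edge path with cyclically indexed vertices $s_i$, choose
$x_i\in X_{s_i}\cap X_{s_{i+1}}$ and join $x_{i-1}$ to $x_i$ inside $X_{s_i}$. This
gives a loop $\gamma$ in $X$. The point $g(x_i)$ shares a simplex with the edge
$s_is_{i+1}$, so we can join it to the midpoint of that edge by a segment. These
segments divide the difference between $g(\gamma)$ and the edge path into loops,
each lying in one closed star. Thus the two are homologous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generation}]
By Lemma~\ref{basic}, the module is zero for $i\ge2$, and for $i=0$ it is the
constant module $\Z$, generated in degree $0$.

Let $i=1$ and $d=\max(2,7-k)$. If $|S|>d$, then $S\times[k]$ is $2$-good, so
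$\phi_S$ is onto by Proposition~\ref{onto}. If $|S|=d$, then the board is
$4\times3$, $3\times4$ or $2\times k$, so $\phi_S$ is not onto by
Proposition~\ref{notonto}. By Lemma~\ref{criterion}(a), the module is finitely
generated, with generation degree exactly $d$.
\end{proof}

\section{Finite Presentability}\label{relations}

One more use of Lemma~\ref{order} controls the relations. Elementary relations for
a rook family are defined as they were for the sets $U_s$.

\begin{prop}\label{kernel}
Let $X$ be the union of a rook family $(X_s)$ on a $3$-good set $A$. Then the kernel
of $\bigoplus_sH_1(X_s)\to H_1(X)$ is generated by elementary relations.
\end{prop}

\begin{proof}
Order $A$ by Lemma~\ref{order}. We prove the claim for each initial segment by
induction, the case of one square being trivial. Suppose that classes
$x_t\in H_1(X_t)$, for $t\le s$, sum to zero in $H_1(Y_s\cup X_s)$. By
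Mayer--Vietoris, some $z\in H_1(Y_s\cap X_s)$ maps to $x_s$ in $H_1(X_s)$ and to
$-\sum_{t<s}x_t$ in $H_1(Y_s)$. Since $A(s)$ is $2$-good, \eqref{overlap} and
Proposition~\ref{onto}(b) write $z$ as a sum of classes $z_t\in H_1(X_s\cap X_t)$
with $t\in A(s)$. Subtracting the corresponding elementary relations replaces $x_s$
by $0$ and these $x_t$ by $x_t+z_t$. The resulting classes sum to zero in
$H_1(Y_s)$, so the induction hypothesis applies.
\end{proof}

\begin{T2}\textpres\end{T2}

\begin{proof}
If $|S|>\max(3,10-k)$, then $S\times[k]$ is $3$-good, and so also $2$-good.
Propositions~\ref{onto} and~\ref{kernel} verify the condition of
Lemma~\ref{criterion}(b). For $k\ge7$, Proposition~\ref{newrelation} below shows
that this condition fails when $|S|=3$, so the degree cannot be lowered.
\end{proof}

\subsection{Relations for $k=3$}

When one side of the board has length $3$, the last step of the preceding induction
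fails, and this produces a new relation.

\begin{prop}\label{newrelation}
If the board $S\times[k]$ has sides $3$ and $m\ge5$, then $\ker\phi_S$ is not
generated by elementary relations.
\end{prop}

\begin{proof}
The board is $2$-good. Order it by Lemma~\ref{order}, let $s$ be the last square,
and put $Y=\bigcup_{t\ne s}U_t$. The squares compatible with $s$ form a board with
sides $2$ and $m-1$. By \eqref{overlap} and Proposition~\ref{notonto}, some
$z\in H_1(Y\cap U_s)$ is not a sum of classes from the sets $U_s\cap U_t$,
$t\ne s$. Let $x_s$ be its image in $H_1(U_s)$. By the proof of
Proposition~\ref{onto}(b), there are classes $x_t\in H_1(U_t)$, $t\ne s$, whose sum
in $H_1(Y)$ is the image of $-z$. Then $x=(x_t)$ lies in $\ker\phi_S$.

Suppose that $x$ is a sum of elementary relations. Those involving $s$ come from
classes $z_t\in H_1(U_s\cap U_t)$, which we count positively in $U_s$. Each of the
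others has sum zero in $H_1(Y)$. Hence $\sum_tz_t$ and $z$ have the same images in
both $H_1(U_s)$ and $H_1(Y)$. Since $H_2(F_S)=0$, the Mayer--Vietoris map
$H_1(Y\cap U_s)\to H_1(Y)\oplus H_1(U_s)$ is injective. Thus $z=\sum_tz_t$,
contrary to the choice of $z$.
\end{proof}

\begin{T3}\textthree\end{T3}

\begin{proof}
By Proposition~\ref{newrelation}, the condition of Lemma~\ref{criterion}(b) fails
whenever $|S|\ge5$.
\end{proof}

\section{Appendix}\label{appendix}

For $k=4,5,6$, the proof in \cite{W} gives the degrees in
Theorem~\ref{presentation} as upper bounds. Here we add that they are exact. Only
this supplement uses a spectral sequence or a quoted result on chessboard
complexes.

Let $N_{n,k}$ be the simplicial complex of placements on an $n\times k$ board.
Shareshian--Wachs \cite[Theorem~3.1]{SW} proved that, for $n+k\ge3$,
\[
\widetilde H_\nu(N_{n,k};\Z)\ne0,\qquad\text{where }
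\nu=\min\{n,k,\lfloor(n+k+1)/3\rfloor\}-1.
\]

\begin{prop}
For $k=4,5,6$, the module $V=H_1(F_\bullet(\Gamma_k))$ is not presented in degree
less than $10-k$.
\end{prop}

\begin{proof}
Let $|S|=n=10-k$, so that $\nu=2$. The Mayer--Vietoris spectral sequence of the
cover $(U_s)$ has $E^2_{p,0}=H_p(N_{n,k})$ and $E^2_{0,1}=L(V)_S$. Its exact
sequence of low-degree terms begins
\[
0=H_2(F_S)\longrightarrow H_2(N_{n,k})\longrightarrow L(V)_S\longrightarrow V_S.
\]
So $L(V)_S\to V_S$ is not injective, and Lemma~\ref{criterion}(b) applies.
\end{proof}

A computation modulo $2$ in \cite[Section~6]{W} suggested that degree $4$ might
suffice for $k=5$. The obstruction is $H_2(N_{5,5})\cong\Z/3$
\cite[Table~1.2]{SW}, which that computation cannot detect.

\begin{thebibliography}{BLVZ}

\bibitem[ADK]{ADK} B.~H. An, G.~C. Drummond-Cole and B. Knudsen,
\emph{Edge stabilization in the homology of graph braid groups},
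Geom. Topol. 24 (2020), 421--469.

\bibitem[BLVZ]{BLVZ} A. Bj\"orner, L. Lov\'asz, S.~T. Vre\'cica and
R.~T. \v{Z}ivaljevi\'c, \emph{Chessboard complexes and matching complexes},
J. London Math. Soc. 49 (1994), 25--39.

\bibitem[CEF]{CEF} T. Church, J.~S. Ellenberg and B. Farb,
\emph{FI-modules and stability for representations of symmetric groups},
Duke Math. J. 164 (2015), 1833--1910.

\bibitem[GL]{GL} W.~L. Gan and L. Li, \emph{On central stability},
arXiv:1504.07675.

\bibitem[Gh]{Gh} R. Ghrist, \emph{Configuration spaces and braid groups on graphs
in robotics}, in Knots, Braids, and Mapping Class Groups, AMS/IP Stud. Adv. Math.
24 (2001), 29--40.

\bibitem[HKW]{HKW} L. Hainaut, B. Knudsen and N. Wawrykow,
\emph{Representation asymptotics in the homology of pure graph braid groups},
arXiv:2510.00201.

\bibitem[P]{P} A. Putman, \emph{Stability in the homology of congruence subgroups},
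Invent. Math. 202 (2015), 987--1027.

\bibitem[SW]{SW} J. Shareshian and M.~L. Wachs, \emph{Torsion in the matching
complex and chessboard complex}, Adv. Math. 212 (2007), 525--570;
arXiv:math/0409054.

\bibitem[W]{W} N. Wawrykow, \emph{Homology generators and relations for the ordered
configuration space of a star graph}, arXiv:2401.13821.

\bibitem[Z]{Z} G.~M. Ziegler, \emph{Shellability of chessboard complexes},
Israel J. Math. 87 (1994), 97--110.

\end{thebibliography}

\end{document}
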